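\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\la{\langle}
\def\ra{\rangle}
\def\vi{\varphi}
\def\ve{\varepsilon}
\def\CE{\mathcal E}
\def\CH{\mathcal H}
\def\CL{\mathcal L}
\def\CR{\mathcal R}
\def\RR{\mathbb R}
\def\ball{\mathbb B^d}
\def\sph{\mathbb S^{d-1}}
\def\proj{\operatorname{proj}}

\begin{document}

\title{Near-best simultaneous approximation on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Simultaneous approximation, best approximation, Sobolev space, unit ball, spectral method}

\begin{abstract}
We determine, up to a constant factor, how well a polynomial of given degree can approximate a function and its derivatives on the unit ball. For $1\le p\le\infty$ and every weight $(1-|x|^2)^\mu$, $\mu>-1$, one polynomial of degree at most $n$ has, in each space $W_p^k$, an error comparable to that of the best $L^p$ approximation of the $k$-th derivatives by polynomials of degree $n-k$. Without a weight, the same holds on all bounded convex domains if $1<p<\infty$, and on those of class $C^2$ if $p=1$ or $p=\infty$. We also extend the theorem of Li and Xu on the means of Sobolev orthogonal expansions to $p=1$ and $p=\infty$ and to derivatives of all orders, and we replace its right hand side by an error of best approximation.
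\end{abstract}

\maketitle

\section{Introduction}

The accuracy of a spectral-Galerkin method is decided by the error of polynomial approximation in a Sobolev norm. On the unit ball $\ball$ of $\RR^d$, this error was estimated by Li and Xu \cite{LX}. They expanded $f$ in polynomials that are orthogonal for an inner product of $W_2^s(\ball)$, used a smooth cut-off function $\eta$ to form means $S_{n,\eta}^{-s}f$ of degree less than $2n$, and proved that
\begin{equation}\label{eq:LX}
 \|f-S_{n,\eta}^{-s}f\|_{W_p^k}\le c\,n^{k-r}\|f\|_{W_p^r},\qquad 0\le k\le s\le r,\quad 1<p<\infty .
\end{equation}
Their proof relies on elliptic regularity, which fails for $p=1$ and $p=\infty$.

In one variable a stronger type of estimate is classical. The norm on the right can be replaced by the error of best approximation of $f^{(r)}$; see Czipszer and Freud \cite{CF} for periodic functions, Kilgore \cite{K} for an interval, and Xu \cite{X18} for Jacobi weights. In several variables, the bare rate $n^{k-r}$ can be reached by extending $f$ to a cube, and Jackson estimates for uniform simultaneous approximation on general sets are given in \cite{BBL}. Bounds by the best approximation of derivatives are known in special cases. On the ball, \cite[Theorem 4.1]{LX} is such a bound for $s=1$ and $1<p<\infty$. Pi\~nar and Xu \cite{PX} bounded the error in weighted $L^2$ spaces. Figueroa \cite{F23} treated the function and its gradient for $p=2$ and the weights $\varpi_\mu(x)=(1-|x|^2)^\mu$, $\mu>-1$. For $p=2$ on the triangle, see \cite{X17}. The characterization of best approximation in the Sobolev spaces on the ball is raised as a problem in \cite{X14}.

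There is an obvious limit to any such estimate. Let $\Pi_n$ be the space of polynomials of total degree at most $n$, let $E_n(f)$ be the distance from $f$ to $\Pi_n$ in $L^p(\varpi_\mu)$, and put
\[
 \CE_{n,k}(f):=\sum_{|\a|=k}E_{n-k}(\partial^\a f).
\]
No $Q\in\Pi_n$ can make $\|f-Q\|_{W_p^k}$ smaller than $\CE_{n,k}(f)$. For $d=1$ and one fixed $k$, this bound is reached up to a constant by integrating the best approximation of $f^{(k)}$. For $d\ge2$ the best approximations of the partial derivatives need not be the derivatives of any polynomial. Our main result is that the bound is nevertheless reached, for all $k$ at once and with no increase of the degree.

\begin{thm}\label{thm:intro}
Let $1\le p\le\infty$, $\mu>-1$ and $r\ge1$. For every $f\in W_p^r(\varpi_\mu,\ball)$ and $n\ge r$ there is a $Q\in\Pi_n$ such that, for $k=0,1,\dots,r$,
\begin{equation}\label{eq:main}
 \CE_{n,k}(f)\le\|f-Q\|_{W_p^k}\le c_1\,\CE_{n,k}(f)\le c_2\,n^{k-r}\CE_{n,r}(f),
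\end{equation}
where $c_1$ and $c_2$ do not depend on $f$ or $n$.
\end{thm}

Thus the estimate has the right size for each individual $f$, $n$ and $k$. The polynomial $Q$ depends nonlinearly on $f$. For the linear operators in \eqref{eq:LX} we prove the following.

\begin{thm}\label{thm:LX}
Let $1\le p\le\infty$, $\mu=0$ and $r\ge s\ge1$. For $f\in W_p^r(\ball)$ and $n\ge r$,
\[
 \|f-S_{n,\eta}^{-s}f\|_{W_p^k}\le c\,n^{k-r}\sum_{|\a|=r}E_{n-r}(\partial^\a f),\qquad k=0,1,\dots,r .
\]
\end{thm}

This improves \eqref{eq:LX} in the range of $p$, in the range of $k$ and in the right hand side. We also extend Theorem \ref{thm:intro} to star-shaped domains and give a version with Dirichlet boundary conditions. We show that the smoothed means of the ordinary orthogonal expansion approximate every derivative in a near-best way. Finally, for $p=2$ and all $\mu$ and $s$, we obtain projections onto $\Pi_n$ whose error constants are asymptotically sharp.

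The proof of Theorem \ref{thm:intro} uses operators that map every $\Pi_n$ into itself. One is a mollifier whose homotopy formula yields the regularized Poincar\'e operator, the adjoint of Bogovski\u{\i}'s operator. In the unweighted case with $1<p<\infty$, the estimate for a single $k$ follows quickly from the properties of that operator given by Costabel and McIntosh \cite{CM}. For weights and for the endpoints we use the resolvent of $x\cdot\nabla$ instead. It controls the derivative transversal to the boundary, and a Bernstein inequality controls the others. The step from one $k$ to all $k$ follows the idea of $K$-closed subspaces in interpolation theory \cite{Pi}; interpolation of polynomial spaces goes back to \cite{Ma}.

Section 2 collects the background, and Section 3 studies the degree-preserving operators. The results are stated in full and proved in Section 4. Section 5 gives applications and names a case that remains open. Some inequalities for polynomials on the ball are proved in Appendix A.

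\section{Preliminary and background}

\subsection{Sobolev spaces and best approximation}
Let $d\ge2$. Throughout, $\Omega\subset\RR^d$ is a bounded open set that is star-shaped with respect to an open ball $B_0$ centered at the origin. This means that every segment from a point of $\Omega$ to a point of $B_0$ lies in $\Omega$. After a translation, every bounded convex domain is of this kind. We work with a weight $w$ in one of three settings:
\begin{enumerate}[(I)]
\item $\Omega=\ball$, $B_0=\frac12\ball$, $w=\varpi_\mu$ with $\mu>-1$, and $1\le p\le\infty$;
\item $w=1$ and $1<p<\infty$;
\item $w=1$, $1\le p\le\infty$, and $\partial\Omega$ is of class $C^2$.
\end{enumerate}
We write $\|\cdot\|$ for the norm of $L^p(w,\Omega)$. For $p=\infty$ it is the essential supremum, and we take $w=1$. The space $W_p^k=W_p^k(w,\Omega)$ consists of the functions whose weak derivatives of order at most $k$ are in $L^p(w,\Omega)$. We put $\|\nabla f\|=\sum_i\|\partial_if\|$ and
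\[
 \|f\|_{W_p^k}=\sum_{|\a|\le k}\|\partial^\a f\|,\qquad
 \|f\|_{n,k}=\sum_{|\a|\le k}n^{k-|\a|}\|\partial^\a f\| .
\]
The errors $E_n(f)$ and $\CE_{n,k}(f)$ refer to $\|\cdot\|$. Constants $c$ may depend on the setting, on $\eta$ and on the orders of differentiation, but never on the functions or on $n$. We also write
\[
 N=x\cdot\nabla,\qquad D_{i,j}=x_i\partial_j-x_j\partial_i,\qquad \vi(x)=\sqrt{1-|x|^2}.
\]

\subsection{Tangential derivatives}
In settings (I) and (III) we decompose
\begin{equation}\label{eq:split}
 \partial_i=X_i+b_i(x)N,\qquad 1\le i\le d .
\end{equation}
In (I) we take $b(x)=x$. In (III) we take a compactly supported $C^1$ field $b$ that equals $\nabla\Psi/(x\cdot\nabla\Psi)$ near $\partial\Omega$, where $\Psi$ is a $C^2$ defining function of $\Omega$. The denominator does not vanish there because $\Omega$ is star-shaped with respect to $B_0$. In both cases $X_i$ is a $C^1$ vector field tangent to $\partial\Omega$.

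\begin{lem}\label{lem:bern}
In settings {\rm(I)} and {\rm(III)}, $\|X_iP\|\le cn\|P\|$ for $P\in\Pi_n$. In setting {\rm(I)}, also $\|D_{i,j}P\|\le n\|P\|$.
\end{lem}

\begin{proof}
In (I) the weight is constant on the circles along which $D_{i,j}$ differentiates, so the trigonometric Bernstein inequality gives the bound for $D_{i,j}$. The Bernstein inequality with the weight $(1-t^2)^\mu$ (see \cite{MT}), applied on the chords parallel to the $i$-th axis, gives $\|\vi\,\partial_iP\|\le cn\|P\|$. It remains to note that $X_i=\vi^2\partial_i+\sum_jx_jD_{j,i}$.

In (III), let $y$ be a boundary point nearest to $x$, let $\delta(x)=|x-y|$, and let $\nabla_\tau P(x)$ be the component of $\nabla P(x)$ that is tangent to $\partial\Omega$ at $y$. The Bernstein inequality of Dai and Prymak \cite[Theorem 1.3]{DP} contains the estimate
\[
 \big\||\nabla_\tau P|\big\|+\big\|\sqrt\delta\,|\nabla P|\big\|\le cn\|P\| .
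\]
Since $X_i$ has Lipschitz coefficients and is tangent at $y$, we have $|X_iP|\le c(|\nabla_\tau P|+\delta|\nabla P|)$.
\end{proof}

\subsection{Orthogonal expansions on the ball}
For $\nu>-1$ let $\la f,g\ra_\nu=\int_{\ball}fg\,\varpi_\nu$. Let $S_m^\nu$ be the orthogonal projection onto $\Pi_m$ and $\proj_m^\nu=S_m^\nu-S_{m-1}^\nu$. Both are defined on $L^1(\varpi_\nu)$, and both are zero for $m<0$. The range of $\proj_m^\nu$ consists of eigenfunctions of
\[
 \CL_\nu=-\varpi_\nu^{-1}\sum_i\partial_i(\varpi_\nu X_i)=-\Delta+N^2+(d+2\nu)N
\]
with eigenvalue $\lambda_m=m(m+d+2\nu)$; see \cite{DaiX}. For $q,g\in C^\infty(\overline{\ball})$, integration by parts gives
\begin{equation}\label{eq:form}
 \la\CL_\nu q,g\ra_\nu=\sum_i\la X_iq,\partial_ig\ra_\nu
 =\int_{\ball}(\nabla q\cdot\nabla g-Nq\,Ng)\,\varpi_\nu .
\end{equation}

Fix $\eta\in C^\infty[0,\infty)$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Differentiation shifts the index of an expansion, so for integers $a\ge0$ we define
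\begin{equation}\label{eq:V}
 V_{n,a}^\nu=\sum_{m\ge0}\eta\Big(\frac{m+a}n\Big)\proj_m^\nu,\qquad S_{n,\eta}^\nu=V_{n,0}^\nu .
\end{equation}
The operator $V_{n,a}^\nu$ takes values in $\Pi_{2n-1}$ and fixes $\Pi_{n-a}$. The next identity is essentially \cite[Lemma 2.11]{LX}.

\begin{lem}\label{lem:comm}
If $f\in L^1(\varpi_\nu)$ and $\partial_if\in L^1(\varpi_{\nu+1})$, then $\partial_iS_m^\nu f=S_{m-1}^{\nu+1}\partial_if$. Consequently $\partial_iV_{n,a}^\nu f=V_{n,a+1}^{\nu+1}\partial_if$.
\end{lem}

\begin{proof}
Let $g=f-S_m^\nu f$ and $q\in\Pi_{m-1}$. Then
\[
 \la\partial_ig,q\ra_{\nu+1}=\la g,\,2(\nu+1)x_iq-\vi^2\partial_iq\ra_\nu=0 .
\]
To justify the integration by parts, insert a cut-off at distance $\ve$ from the boundary. The additional term is at most $c\int_{1-|x|<2\ve}|g|\varpi_\nu$, which tends to zero.
\end{proof}

The following lemma allows the weight of the expansion to differ from the weight of the norm.

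\begin{lem}\label{lem:mult}
In setting {\rm(I)}, let $\nu\ge\max\{\mu,-\frac12\}$. There is an integer $J$ such that, for every $\sigma\in C^\infty[0,\infty)$ that is constant on $[0,\frac12]$ and zero on $[2,\infty)$,
\[
 \Big\|\sum_m\sigma(m/n)\proj_m^\nu f\Big\|\le c\,\|\sigma\|_{C^J}\|f\| .
\]
In particular, $\|V_{n,a}^\nu f\|\le c\|f\|$ for each fixed $a$.
\end{lem}

\begin{proof}
Let $\mathsf d(x,y)$ be the geodesic distance between $(x,\vi(x))$ and $(y,\vi(y))$ on $\mathbb S^d$. Put $\vi_n=\vi+1/n$ and $k_\gamma(x,y)=n^d(1+n\mathsf d(x,y))^{-\gamma}$. By \cite[Theorem 4.2]{PeX}, the kernel of the operator with respect to $\varpi_\nu(y)dy$ is bounded, for every $\gamma>0$, by
\[
 c_\gamma\|\sigma\|_{C^J}\,k_\gamma(x,y)\,[\vi_n(x)\vi_n(y)]^{-\nu-1/2},\qquad J=J(\gamma,\nu,d).
\]
The result is stated there for a fixed cut-off. The dependence on $\sigma$ can be read from its proof, and also follows from the uniform boundedness principle.

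Since $\vi_n(x)\le(1+n\mathsf d(x,y))\vi_n(y)$, we may exchange $\vi_n(x)$ and $\vi_n(y)$ at the cost of lowering $\gamma$ by a fixed amount. As $\nu\ge\mu$, we also have $\vi_n^{-2\nu-1}\varpi_\nu\le\vi_n^{-2\mu-1}\varpi_\mu$. Hence the kernel with respect to $\varpi_\mu(y)dy$ is bounded by a multiple of $k_\gamma(x,y)\vi_n(z)^{-2\mu-1}$, where $z$ may be either $x$ or $y$ and $\gamma$ is as large as we wish. The $\mathsf d$-ball with center $x$ and radius $\rho$ has $\varpi_\mu$-measure at most $c\rho^d(\vi(x)+\rho)^{2\mu+1}$. Summing over dyadic shells gives, for large $\gamma$,
\[
 \int_{\ball}k_\gamma(x,y)\varpi_\mu(y)\,dy\le c\,\vi_n(x)^{2\mu+1}.
\]
Schur's test now proves the inequality. For $V_{n,a}^\nu$ with $n\ge2a$, take $\sigma(t)=\eta(t+a/n)$. The remaining $n$ give finitely many bounded operators.
\end{proof}

\begin{lem}\label{lem:jack}
In each setting, $E_n(g)\le cn^{-2}\|g\|_{W_p^2}$ for $g\in C^\infty(\overline\Omega)$ and $n\ge1$.
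\end{lem}

\begin{proof}
In (II) and (III) the domain is Lipschitz, and the estimate follows from Stein's extension theorem \cite[Chapter VI]{St} and Jackson's theorem on a cube. In (I) take $\nu=\max\{\mu,0\}$. By \eqref{eq:form}, $\proj_m^\nu\CL_\nu g=\lambda_m\proj_m^\nu g$, so that
\[
 S_{2l,\eta}^\nu g-S_{l,\eta}^\nu g=\frac1{4l^2}\sum_m\sigma_l\Big(\frac m{2l}\Big)\proj_m^\nu\CL_\nu g,\qquad
 \sigma_l(t)=\frac{\eta(t)-\eta(2t)}{t\,(t+\frac{d+2\nu}{2l})}.
\]
By Lemma \ref{lem:mult} this has norm at most $cl^{-2}\|g\|_{W_p^2}$. That lemma and Weierstrass's theorem also give $S_{l,\eta}^\nu g\to g$. Now sum over $l=2^j\lceil n/2\rceil$, $j\ge0$.
\end{proof}

\subsection{Sobolev orthogonal expansions}
Let $\proj_m^\CH$ be the projection onto the spherical harmonics of degree $m$ on $\sph$. The Ces\`aro means of order $d-1$ of the spherical harmonic expansion are positive operators \cite[Section 2.4]{DaiX}. Summing by parts $d$ times therefore gives, for $1\le p\le\infty$ and $\sigma$ supported in $[0,2]$,
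\begin{equation}\label{eq:sphmult}
 \Big\|\sum_m\sigma(m/n)\proj_m^\CH f\Big\|_{L^p(\sph)}\le c\|\sigma\|_{C^d}\|f\|_{L^p(\sph)} .
\end{equation}

With positive constants $\gamma_j$, the inner product of \cite{LX} is
\[
 \la f,g\ra_{-s}=\int_{\ball}\nabla^sf\cdot\nabla^sg+\sum_{j<s/2}\gamma_j\int_{\sph}\Delta^jf\,\Delta^jg ,
\]
where $\nabla^{2j}=\Delta^j$ and $\nabla^{2j+1}=\nabla\Delta^j$. The corresponding operators $S_m^{-s}$ and $\proj_m^{-s}$ are defined on $W_1^s(\ball)$. We define $V_{n,a}^{-s}$, $S_{n,\eta}^{-s}$ and $V_{n,a}^\CH$ as in \eqref{eq:V}. For $s=0$ we recover the case $\nu=0$. We need the identities
\begin{equation}\label{eq:ident}
\begin{gathered}
 \partial_iV_{n,a}^{-1}f=V_{n,a+1}^0\partial_if,\qquad
 \Delta V_{n,a}^{-s}f=V_{n,a+2}^{-(s-2)}\Delta f\quad(s\ge2),\\
 V_{n,a}^{-s}f=V_{n,a}^\CH f\ \text{ on }\sph\quad(s\ge1).
\end{gathered}
\end{equation}
They follow from the corresponding identities for partial sums. For $s=1$ these are in \cite[Lemma 3.9 and Theorem 4.5]{LX}, and they extend to $W_1^1$ by density. For $s\ge2$ we have $\la f,g\ra_{-s}=\la\Delta f,\Delta g\ra_{-(s-2)}+\gamma_0\int_{\sph}fg$, after renumbering the $\gamma_j$. The map $\Delta:\vi^2\Pi_{m-2}\to\Pi_{m-2}$ is injective by the maximum principle, hence bijective. So there is a $P\in\Pi_m$ with $\Delta P=S_{m-2}^{-(s-2)}\Delta f$ and with boundary values $\sum_{j\le m}\proj_j^\CH f$. Then $f-P$ is $\la\cdot,\cdot\ra_{-s}$-orthogonal to $\Pi_m$, and hence $P=S_m^{-s}f$.

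\section{Operators that preserve the degree}

\subsection{Smoothing}
For $\psi\in C_c^\infty(B_0)$ and $0<t\le1$, define
\[
 M_t^\psi g(x)=\int g\big((1-t)x+ty\big)\psi(y)\,dy
 =t^{-d}\int g(z)\,\psi\Big(\frac{z-(1-t)x}t\Big)dz .
\]
This function is smooth on $\overline\Omega$, and $M_t^\psi$ maps every $\Pi_n$ into itself.

\begin{lem}\label{lem:M}
In each setting, $\|M_t^\psi g\|_{W_p^k}\le c_\psi t^{j-k}\|g\|_{W_p^j}$ for $0\le j\le k$.
\end{lem}

\begin{proof}
We have $\partial_iM_t^\psi g=-\frac{1-t}tM_t^{\partial_i\psi}g$, and this equals $(1-t)M_t^\psi\partial_ig$ if $g\in W_p^1$. It therefore suffices to take $j=k=0$. The case $p=\infty$ is clear, and Jensen's inequality reduces the other cases to $p=1$. The kernel is at most $ct^{-d}$ and vanishes unless $|x-z|\le t\operatorname{diam}\Omega$, which settles the case $w=1$. In (I) it also vanishes unless $1-|z|\ge t/2$, and for such $z$ the integral of $\varpi_\mu$ over $\{x\in\ball:|x-z|\le2t\}$ is at most $ct^d\varpi_\mu(z)$.
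\end{proof}

Fix $\phi\in C_c^\infty(B_0)$ with integral $1$ and write $M_t=M_t^\phi$. For a vector field $F$ put
\[
 K_tF(x)=\int(y-x)\cdot F\big((1-t)x+ty\big)\phi(y)\,dy
 =\sum_i\big(M_t^{y_i\phi}F_i-x_iM_tF_i\big)(x).
\]
Then $K_t$ maps $(\Pi_{n-1})^d$ into $\Pi_n$ and satisfies the bounds of Lemma \ref{lem:M}. For $g\in W_p^1$ we have $\frac d{dt}M_tg=K_t\nabla g$, and $M_tg\to g$ almost everywhere as $t\to0$. Hence
\begin{equation}\label{eq:homotopy}
 M_tg-g=\int_0^tK_\tau\nabla g\,d\tau .
\end{equation}
It follows that $\|g-M_tg\|_{W_p^j}\le ct\|g\|_{W_p^{j+1}}$. For a given $r\ge1$, set
\[
 L_t=I-(I-M_t)^r=M_t\sum_{i<r}(I-M_t)^i .
\]
Then $L_t$ maps every $\Pi_n$ into itself, and for $0\le j\le k\le r$,
\begin{equation}\label{eq:L}
 \|L_tg\|_{W_p^k}\le ct^{j-k}\|g\|_{W_p^j},\qquad
 \|g-L_tg\|_{W_p^j}\le ct^{k-j}\|g\|_{W_p^k}.
\end{equation}
Writing $g=(g-L_tg)+L_tg$, we obtain the familiar inequality
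\begin{equation}\label{eq:interp}
 \|g\|_{W_p^j}\le c\big(t^{k-j}\|g\|_{W_p^k}+t^{-j}\|g\|\big),\qquad 0\le j\le k,\quad 0<t\le1 .
\end{equation}

\subsection{A Jackson--Favard inequality}
The function $M_1g$ is constant, and \eqref{eq:homotopy} gives
\begin{equation}\label{eq:poincare}
 g=M_1g+\CR\nabla g,\qquad \CR F:=-\int_0^1K_tF\,dt .
\end{equation}
The regularized Poincar\'e operator $\CR$ maps $(\Pi_{n-1})^d$ into $\Pi_n$. In setting (II) it is bounded from $(W_p^{k-1})^d$ to $W_p^k$ for $k\ge1$ \cite[Corollary 3.4 and Remark 3.5]{CM}. The next result does not use this bound.

\begin{prop}\label{prop:JF}
In each setting, $E_n(f)\le cn^{-1}\sum_iE_{n-1}(\partial_if)$ for $f\in W_p^1$ and $n\ge1$. Consequently, for $f\in W_p^r$ and $0\le k\le r\le n$,
\begin{equation}\label{eq:JF}
 \CE_{n,k}(f)\le c\,n^{k-r}\CE_{n,r}(f).
\end{equation}
\end{prop}

\begin{proof}
Let $P_i\in\Pi_{n-1}$ be a best approximation to $\partial_if$. Put $F=\nabla f-P$ and $E=\sum_i\|F_i\|$. By \eqref{eq:poincare}, $f-\CR F\in\Pi_n$. We have $\|K_tF\|\le cE$ and $\|K_tF\|_{W_p^2}\le ct^{-2}E$. Hence, by Lemma \ref{lem:jack},
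\[
 E_n(f)\le\int_0^1E_n(K_tF)\,dt\le cE\int_0^1\min\{1,(nt)^{-2}\}\,dt\le cn^{-1}E .
\]
Applying this repeatedly to the derivatives of $f$ gives \eqref{eq:JF}.
\end{proof}

\subsection{The Euler operator}
The operator $m+N$ multiplies a homogeneous polynomial of degree $j$ by $m+j$. For $m>0$ it is therefore a bijection of every $\Pi_n$. It also satisfies
\begin{equation}\label{eq:euler}
 \partial^\b(m+N)=(m+|\b|+N)\partial^\b .
\end{equation}

\begin{lem}\label{lem:res}
In each setting, $m\|g\|+\|Ng\|\le c\|(m+N)g\|$ for $g\in W_p^1$ and $m\ge d+1$, with $c$ independent of $m$.
\end{lem}

\begin{proof}
Let $h=(m+N)g$. Integrating $\frac d{dt}[t^mg(tx)]$ along almost every ray gives
\begin{equation}\label{eq:ray}
 m\,g(x)=m\int_0^1t^{m-1}h(tx)\,dt .
\end{equation}
It suffices to bound the averaging operator on the right, and by Jensen's inequality we may take $p=1$. If $w=1$, its norm is at most $m/(m-d)$. In setting (I), Fubini's theorem reduces the claim to
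\[
 \int_\rho^1t^{m-d-1}\Big(1-\frac{\rho^2}{t^2}\Big)^\mu dt\le\frac c{m-d}(1-\rho^2)^\mu,\qquad 0<\rho<1 .
\]
This is clear for $\mu\ge0$. For $\mu<0$ we have $(1-\rho^2/t^2)^\mu\le(t-\rho)^\mu$. The function $(t-\rho)^\mu$ is decreasing and $t^{m-d-1}$ is nondecreasing. Chebyshev's integral inequality then bounds the integral by $(1-\rho)^\mu/[(m-d)(\mu+1)]$.
\end{proof}

The next inequality takes the place of elliptic regularity.

\begin{lem}\label{lem:grad}
In settings {\rm(I)} and {\rm(III)}, for $g\in W_p^1$ and $n\ge1$,
\[
 \|\nabla g\|\le c\Big(n\|g\|+\|Ng\|+\sum_jE_n(\partial_jg)\Big).
\]
\end{lem}

\begin{proof}
Write $X=X_i=\sum_ja_j\partial_j$. Since $X$ is tangent to the boundary, its flow $\Phi_\tau$ consists of diffeomorphisms of $\Omega$. For $0\le\tau\le1$ their Jacobians are bounded above and below. In (I), $X\vi^2=-2x_i\vi^2$, so $w\circ\Phi_\tau$ is comparable to $w$. Thus the operators $U_\tau v=v\circ\Phi_\tau$ are uniformly bounded on $L^p(w)$. Moreover,
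\begin{equation}\label{eq:flow}
 U_tv-v=\int_0^tU_\tau Xv\,d\tau,\qquad v\in W_p^1,
\end{equation}
as one sees by mollifying on compact subsets of $\Omega$.

Let $H_j\in\Pi_n$ be a best approximation to $\partial_jg$, so that $\|H_j\|\le2\|\partial_jg\|$. Put $E=\sum_jE_n(\partial_jg)$ and $v=\sum_ja_jH_j$. Then $\|Xg-v\|\le cE$, and Lemma \ref{lem:bern} gives $\|Xv\|\le cn\|\nabla g\|$. By \eqref{eq:flow},
\[
 \|(U_\tau-I)Xg\|\le cE+\|(U_\tau-I)v\|\le cE+c\tau n\|\nabla g\| .
\]
Again by \eqref{eq:flow}, $tXg=U_tg-g-\int_0^t(U_\tau-I)Xg\,d\tau$. Therefore
\[
 \|X_ig\|\le c\big(t^{-1}\|g\|+E+tn\|\nabla g\|\big),\qquad 0<t\le1 .
\]
Insert this in \eqref{eq:split} and sum over $i$. With $t=\ve/n$ and $\ve$ small, the last term is absorbed by the left hand side.
\end{proof}

\section{Approximation by polynomials in the Sobolev space}

\subsection{Main results}
The first theorem contains Theorem \ref{thm:intro}.

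\begin{thm}\label{thm:main}
In each of the settings {\rm(I)}, {\rm(II)} and {\rm(III)}, for every $f\in W_p^r$ and $n\ge r$ there is a $Q\in\Pi_n$ that satisfies \eqref{eq:main} for $k=0,1,\dots,r$. In particular,
\begin{equation}\label{eq:scaled}
 \|f-Q\|_{n,r}\le c\,\CE_{n,r}(f).
\end{equation}
\end{thm}

If the degree may be doubled, one linear operator on the ball serves for all $k$ and $p$.

\begin{thm}\label{thm:VP}
In setting {\rm(I)}, let $\nu\ge\max\{\mu,-\frac12\}$. For $f\in W_p^k$ and $|\a|=k\le n$,
\[
 \|\partial^\a(f-S_{n,\eta}^\nu f)\|\le c\,E_{n-k}(\partial^\a f).
\]
\end{thm}

In \cite[Theorem 2.12]{LX} this error is estimated only with the additional weight $\varpi_k$ on the left. Theorem \ref{thm:VP} shows that this weight can be dropped. The smooth cut-off is essential, since the partial sums $S_n^\mu$ lose a factor $n^{1/2}$ in the gradient when $p=2$ \cite{F17}.

Dirichlet conditions can also be kept without raising the degree. The following theorem sharpens \cite[Theorem 4.3]{LX}.

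\begin{thm}\label{thm:bc}
Let $\mu=0$, $1\le p\le\infty$ and $n\ge r\ge s\ge1$. Suppose that $f\in W_p^r(\ball)$ and that its normal derivatives of orders $0,\dots,s-1$ vanish on $\sph$. Then there is a $Q\in\Pi_n$, divisible by $(1-|x|^2)^s$, such that
\[
 \|f-Q\|_{W_p^k}\le c\,n^{k-r}\CE_{n,r}(f),\qquad k=0,1,\dots,r .
\]
\end{thm}

For $p=2$ the constants can be made explicit. Let $D^kf$ be the tensor of all derivatives $\partial_{i_1}\cdots\partial_{i_k}f$, and let $\|D^kf\|_\mu^2$ be the sum of the squared $L^2(\varpi_\mu)$ norms of its entries. Let $G_n$ be the orthogonal projection of $W_2^s(\varpi_\mu,\ball)$ onto $\Pi_n$ for the inner product
\[
 [f,g]=\la D^sf,D^sg\ra_\mu+\sum_{|\a|<s}\la\partial^\a f,1\ra_\mu\la\partial^\a g,1\ra_\mu .
\]
For $s=1$ this is the projection studied by Figueroa \cite{F23}.

\begin{thm}\label{thm:L2}
Let $\mu>-1$, $n\ge2s$ and $\lambda_m=m(m+d+2\mu)$. For $f\in W_2^s(\varpi_\mu,\ball)$ and $0\le k\le s$,
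\[
 \|D^k(f-G_nf)\|_\mu\le\Big(\prod_{m=n-2s+k+1}^{n-s}\lambda_m\Big)^{-1/2}\|D^sf-S_{n-s}^\mu D^sf\|_\mu .
\]
The constant is $(1+O(n^{-1}))n^{k-s}$. It cannot be replaced by $\theta n^{k-s}$ with $\theta<1$ for large $n$, whichever polynomial in $\Pi_n$ is used in place of $G_nf$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}
The first inequality in \eqref{eq:main} is trivial and the last is \eqref{eq:JF}. For the middle one, put
\[
 e_k=\min_{Q\in\Pi_n}\|f-Q\|_{W_p^k}.
\]

\smallskip\noindent\emph{Step 1. We show that $e_k\le c\,\CE_{n,k}(f)$ for all $f\in W_p^k$ and $n\ge k$.} We use induction on $k$. There is nothing to prove for $k=0$, so let $k\ge1$.

In setting (II), the induction hypothesis gives $P_i\in\Pi_{n-1}$ with
\[
 \|\partial_if-P_i\|_{W_p^{k-1}}\le c\,\CE_{n-1,k-1}(\partial_if)\le c\,\CE_{n,k}(f).
\]
Let $Q=M_1f+\CR P$. By \eqref{eq:poincare}, $f-Q=\CR(\nabla f-P)$, and the boundedness of $\CR$ gives the claim.

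In settings (I) and (III), let $m=n+d+1$ and $A=m+N$. For $|\b|=k-1$,
\[
 \partial^\b Af=(m+k-1)\partial^\b f+\sum_ix_i\partial_i\partial^\b f .
\]
Apply Proposition \ref{prop:JF} to the first term, and use $E_{n-k+1}(x_ih)\le cE_{n-k}(h)$ for the others. This gives $\CE_{n,k-1}(Af)\le c\,\CE_{n,k}(f)$. By the induction hypothesis there is a $P\in\Pi_n$ with $\|Af-P\|_{W_p^{k-1}}\le c\,\CE_{n,k}(f)$. Let $Q=A^{-1}P\in\Pi_n$ and $g=f-Q$. By \eqref{eq:euler} and Lemma \ref{lem:res},
\[
 n\|\partial^\b g\|+\|N\partial^\b g\|\le c\|\partial^\b(Af-P)\|\le c\,\CE_{n,k}(f),\qquad|\b|\le k-1 .
\]
For $|\b|=k-1$ we also have $E_n(\partial_j\partial^\b g)\le E_{n-k}(\partial_j\partial^\b f)$. Lemma \ref{lem:grad}, applied to $\partial^\b g$, now bounds the derivatives of $g$ of order $k$ by $c\,\CE_{n,k}(f)$.

\smallskip\noindent\emph{Step 2. We find one $Q\in\Pi_n$ with $\|f-Q\|_{W_p^j}\le ce_j$ for $0\le j\le r$.} We may assume $f\notin\Pi_n$, so that $0<e_0\le\dots\le e_r$. Let $Q_k\in\Pi_n$ attain $e_k$, and put $g_k=f-Q_k$. For $0<k<r$, the function $L_tg_{k-1}+(I-L_t)g_{k+1}$ differs from $f$ by an element of $\Pi_n$. Hence \eqref{eq:L} gives
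\[
 e_k\le c\,(t^{-1}e_{k-1}+t\,e_{k+1}),\qquad 0<t\le1 .
\]
The choice $t=(e_{k-1}/e_{k+1})^{1/2}$ shows that $e_k^2\le c\,e_{k-1}e_{k+1}$. The numbers $t_k=e_{k-1}/e_k\in(0,1]$ therefore satisfy $t_k\le ct_i$ whenever $1\le i\le k\le r$. Define
\[
 T_0=L_{t_1},\qquad T_k=L_{t_{k+1}}-L_{t_k}\quad(0<k<r),\qquad T_r=I-L_{t_r}.
\]
These operators add up to $I$ and map $\Pi_n$ into itself. Thus $Q=\sum_kT_kQ_k$ belongs to $\Pi_n$, and $f-Q=\sum_kT_kg_k$.

We estimate each term in $W_p^j$ by \eqref{eq:L}. For $j=k$ we have $\|T_kg_k\|_{W_p^k}\le ce_k$. For $j<k$, we write $T_k$ in terms of the operators $I-L_t$ and obtain
\[
 \|T_kg_k\|_{W_p^j}\le c\,t_k^{k-j}e_k\le c\,t_{j+1}\cdots t_k\,e_k=c\,e_j .
\]
For $j>k$,
\[
 \|T_kg_k\|_{W_p^j}\le c\,t_{k+1}^{k-j}e_k\le\frac{c\,e_k}{t_{k+1}\cdots t_j}=c\,e_j .
\]
Together with Step 1, this proves the theorem. \qed

\subsection{Proofs of Theorems \ref{thm:VP} and \ref{thm:LX}}
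By Lemma \ref{lem:comm},
\begin{equation}\label{eq:dV}
 \partial^\a V_{n,a}^\nu f=V_{n,a+k}^{\nu+k}\partial^\a f,\qquad|\a|=k .
\end{equation}
The operator $V_{n,k}^{\nu+k}$ fixes $\Pi_{n-k}$, and by Lemma \ref{lem:mult} it is uniformly bounded on $L^p(\varpi_\mu)$. This proves Theorem \ref{thm:VP}.

For the rest of this subsection, $\Omega=\ball$, $\mu=0$ and $1\le p\le\infty$.

\begin{lem}\label{lem:orth}
For $s\ge0$ and $g\in W_p^s$, the function $u=g-V_{n,a}^{-s}g$ satisfies $\la u,q\ra_0=0$ for all $q\in\Pi_{n-a-2s}$.
\end{lem}

\begin{proof}
This is clear for $s=0$. For $s\ge1$, choose $v\in\Pi_{n-a-2s+2}$ with $\Delta v=q$ and $v=0$ on $\sph$. By \eqref{eq:ident}, $\int_{\sph}u\,Nv=0$. Green's formula then gives $\la u,q\ra_0=-\sum_i\la\partial_iu,\partial_iv\ra_0$. If $s=1$, this vanishes because $\partial_iu=(I-V_{n,a+1}^0)\partial_ig$. If $s\ge2$, it equals $\la\Delta u,v\ra_0$, which vanishes by \eqref{eq:ident} and the assertion for $s-2$ and $a+2$.
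\end{proof}

\begin{prop}\label{prop:stable}
For fixed integers $k\ge s\ge0$ and $a\ge0$, we have $\|V_{n,a}^{-s}g\|_{n,k}\le c\|g\|_{n,k}$ for all $g\in W_p^k$ and $n\ge1$.
\end{prop}

\begin{proof}
Each $V_{n,a}^{-s}$ is bounded on $W_p^k$, so we may assume that $n$ is large. For $s=0$, use \eqref{eq:dV} and Lemma \ref{lem:mult}. Let $s\ge1$ and $h=V_{n,a}^{-s}g\in\Pi_{2n}$. By Lemma \ref{lem:orth}, $S_{\lfloor n/4\rfloor,\eta}^0(g-h)=0$. Theorem \ref{thm:VP} and Proposition \ref{prop:JF} then give $\|g-h\|\le cn^{-1}\|\nabla(g-h)\|$. Hence
\begin{equation}\label{eq:h}
 \|h\|\le cn^{-k}\|g\|_{n,k}+cn^{-1}\|\nabla h\| .
\end{equation}

If $s=1$, then \eqref{eq:ident} and the case $s=0$ give $\|\partial_ih\|_{n,k-1}\le c\|g\|_{n,k}$. Together with \eqref{eq:h}, this proves the claim.

If $s\ge2$, then \eqref{eq:ident}, the assertion for $s-2$, \eqref{eq:sphmult} and the trace inequality \eqref{eq:trace} give
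\[
 \|\Delta h\|_{n,k-2}\le c\|g\|_{n,k},\qquad\|h\|_{L^p(\sph)}\le cn^{1/p-k}\|g\|_{n,k}.
\]
Using \eqref{eq:lap2} with $\kappa=\ve n$, we obtain
\[
 n^{-1}\|\nabla h\|\le c\ve\|h\|+c\ve^{-1}n^{-k}\|g\|_{n,k}.
\]
For a small fixed $\ve$, this and \eqref{eq:h} yield $n^k\|h\|\le c\|g\|_{n,k}$. Now \eqref{eq:lap1} completes the proof.
\end{proof}

To prove Theorem \ref{thm:LX}, take $Q$ from Theorem \ref{thm:main}. Since $S_{n,\eta}^{-s}Q=Q$, Proposition \ref{prop:stable} and \eqref{eq:scaled} give
\[
 \|f-S_{n,\eta}^{-s}f\|_{n,r}=\|(I-S_{n,\eta}^{-s})(f-Q)\|_{n,r}\le c\,\CE_{n,r}(f).
\]
The theorem follows because $\|g\|_{W_p^k}\le n^{k-r}\|g\|_{n,r}$ for $k\le r$. \qed

\subsection{Proof of Theorem \ref{thm:bc}}
The hypothesis says that $N^jf=0$ on $\sph$ for $j<s$. Assume first that $n$ is large. We start with $Q$ from Theorem \ref{thm:main} and correct it $s$ times.

Suppose that $Q$ satisfies \eqref{eq:scaled} and that $Q=\vi^{2j}P$ with $P\in\Pi_{n-2j}$ and $j<s$. On $\sph$ we have $(-2)^jj!\,P=N^jQ=N^j(Q-f)$. By \eqref{eq:trace},
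\[
 \|P\|_{L^p(\sph)}\le cn^{1/p+j-r}\CE_{n,r}(f).
\]
Lemma \ref{lem:lift} gives a $\Lambda\in\Pi_{n-2j}$ that equals $P$ on $\sph$ and satisfies $\|\vi^{2j}\Lambda\|_{n,r}\le c\,\CE_{n,r}(f)$. The polynomial $\vi^{2j}(P-\Lambda)\in\Pi_n$ is divisible by $\vi^{2j+2}$ and still satisfies \eqref{eq:scaled}, with a larger constant. After $s$ steps we have the required polynomial.

For each of the finitely many remaining $n$, consider the linear map $Q\mapsto(N^jQ|_{\sph})_{j<s}$ on $\Pi_n$. Its kernel consists of the multiples of $\vi^{2s}$. Since $\Pi_n$ is finite dimensional, the distance from $Q$ to the kernel is at most a constant times the norm of the image of $Q$. For the $Q$ of Theorem \ref{thm:main}, that norm is at most $c\,\CE_{n,r}(f)$. \qed

\subsection{Proof of Theorem \ref{thm:L2}}
Polynomials are dense in $W_2^s(\varpi_\mu)$ by Theorem \ref{thm:main}. For $|\a|=s$ let $P_\a=S_{n-s}^\mu\partial^\a f$. If $f$ is a polynomial, Lemma \ref{lem:comm} shows that $\partial_iP_\a=S_{n-s-1}^{\mu+1}\partial_i\partial^\a f$. Thus $\partial_iP_\a=\partial_jP_\b$ whenever $\partial_i\partial^\a=\partial_j\partial^\b$. By density these relations hold for every $f$. Hence there is a $G\in\Pi_n$ with $\partial^\a G=P_\a$ for all $|\a|=s$. Adding a polynomial of degree less than $s$, we arrange that all derivatives of $u=f-G$ of order less than $s$ have $\varpi_\mu$-mean zero. Then $[u,q]=0$ for $q\in\Pi_n$, so $G=G_nf$. This proves the case $k=s$.

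Now let $g\in W_2^1(\varpi_\mu)$ have mean zero, and suppose that each $\partial_ig$ is orthogonal to $\Pi_{l+1}$, where $l\ge0$. If $q\in\Pi_l$, then $X_iq\in\Pi_{l+1}$, and \eqref{eq:form} gives $\la g,\CL_\mu q\ra_\mu=0$. The space $\CL_\mu\Pi_l$ and the constants span $\Pi_l$, so $g$ is orthogonal to $\Pi_l$. By \eqref{eq:form} and density,
\[
 \lambda_{l+1}\|g\|_\mu^2\le\sum_m\lambda_m\|\proj_m^\mu g\|_\mu^2\le\|D^1g\|_\mu^2 .
\]
The entries of $D^su$ are orthogonal to $\Pi_{n-s}$. Applying the above for $k=s-1,\dots,0$, we find that the entries of $D^ku$ are orthogonal to $\Pi_{n-2s+k}$ and that $\lambda_{n-2s+k+1}\|D^ku\|_\mu^2\le\|D^{k+1}u\|_\mu^2$. This proves the estimate.

For sharpness, let $(\rho,\vartheta)$ be polar coordinates in the $(x_1,x_2)$-plane. Choose a nonzero $\chi\in C_c^\infty(\ball)$ that is independent of $\vartheta$ and supported where $\rho>1-\ve$. Put $f=\chi\cos((n+1)\vartheta)$. The entries of $D^kf$ contain only frequencies at least $n+1-k$ in $\vartheta$, so they are orthogonal to $\Pi_{n-k}$. Moreover,
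\[
 \|D^kf\|_\mu^2=\Big(\frac12+o(1)\Big)n^{2k}\int_{\ball}\chi^2\rho^{-2k}\varpi_\mu .
\]
Hence every $Q\in\Pi_n$ satisfies
\[
 \|D^k(f-Q)\|_\mu\ge\|D^kf\|_\mu\ge\big((1-\ve)^s-o(1)\big)n^{k-s}\|D^sf\|_\mu ,
\]
and $\ve>0$ is arbitrary. \qed

\section{Applications and remarks}

We write $A\sim B$ if the ratio of $A$ and $B$ lies between two positive constants.

\begin{cor}\label{cor:char}
In each of the three settings, for $f\in W_p^k$ and $n\ge k$,
\[
 \min_{Q\in\Pi_n}\|f-Q\|_{W_p^k}\sim\sum_{|\a|=k}E_{n-k}(\partial^\a f).
\]
\end{cor}

This reduces the characterization of best approximation in Sobolev spaces, asked for in \cite{X14}, to the same problem in $L^p$. On the ball, the direct and inverse theorems of \cite{DX10}, applied to the derivatives of order $k$, become direct and inverse theorems in $W_p^k$.

Next, consider a bounded coercive bilinear form on $W_2^s(\Omega)$. Let $u$ solve the associated variational problem, and let $u_n\in\Pi_n$, $n\ge s$, be the Galerkin solution. C\'ea's lemma and Corollary \ref{cor:char} give
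\[
 \|u-u_n\|_{W_2^s}\sim\sum_{|\a|=s}E_{n-s}(\partial^\a u).
\]
By Theorem \ref{thm:bc}, the same holds on the ball with homogeneous Dirichlet conditions, when the trial space is $(1-|x|^2)^s\Pi_{n-2s}$. This covers the Helmholtz and biharmonic problems of \cite[Section 5]{LX}. It gives two-sided bounds in the energy norm and assumes no additional regularity of $u$.

One case is left open. For $p=1$ and $p=\infty$, the smoothness of the boundary enters through Lemma \ref{lem:bern} and the flows in Lemma \ref{lem:grad}. We do not know whether Theorem \ref{thm:main} holds for these two exponents on every convex domain. Proposition \ref{prop:JF} in the unweighted case and Step 2 of its proof do not use the smoothness, so only Step 1 is missing.

\appendix
\section{Inequalities for polynomials on the ball}

Here $\Omega=\ball$, $\mu=0$ and $1\le p\le\infty$.

\begin{lem}
For $g\in W_p^1$ and $P\in\Pi_{4n}$,
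\begin{align}
 \|g\|_{L^p(\sph)}&\le cn^{1/p-1}\|g\|_{n,1},\label{eq:trace}\\
 \|P\|_{n,k}&\le c\sum_{j=0}^kn^{k-j}\|N^jP\| .\label{eq:radial}
\end{align}
\end{lem}

\begin{proof}
For \eqref{eq:trace}, use \eqref{eq:ray} with $x\in\sph$ and $m=n+d$, and apply H\"older's inequality for the measure $t^{d-1}dt$. For \eqref{eq:radial}, note that \eqref{eq:split} and Lemma \ref{lem:bern} give $\|\partial_iP\|\le c(n\|P\|+\|NP\|)$. The general case follows by induction on $k$, since $N^j\partial_i=\partial_i(N-1)^j$.
\end{proof}

\begin{lem}\label{lem:lift}
Fix $j,k\ge0$. Let $n\ge16+j$, $n/2\le l\le2n$ and $P\in\Pi_l$. There is a $\Lambda\in\Pi_l$ with $\Lambda=P$ on $\sph$ and
\[
 \|\vi^{2j}\Lambda\|_{n,k}\le cn^{k-j-1/p}\|P\|_{L^p(\sph)} .
\]
\end{lem}

\begin{proof}
Let $Y_m=\proj_m^\CH P$ and $b=2\lfloor l/4\rfloor\ge l/4$. For $0\le\rho\le1$ and $\xi\in\sph$, define
\[
 \Lambda(\rho\xi)=\sum_{m\le l}\Big[\eta\Big(\frac{4m}l\Big)\rho^b+1-\eta\Big(\frac{4m}l\Big)\Big]\rho^mY_m(\xi).
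\]
The factor $\rho^b=|x|^b$ occurs only for $m<l/2$, so $\Lambda\in\Pi_l$. Clearly $\Lambda=P$ on $\sph$. We have $N^i\Lambda(\rho\xi)=l^i\sum_m\sigma(m/l)Y_m(\xi)$, where
\[
 \sigma(t)=\eta(t)\Big[\eta(4t)\Big(t+\frac bl\Big)^i\rho^{b+lt}+\big(1-\eta(4t)\big)t^i\rho^{lt}\Big].
\]
In each term the exponent of $\rho$ is at least $l/4$ wherever that term is not zero. Hence $\|\sigma\|_{C^d}\le c(1+l|\log\rho|)^d\rho^{l/4}\le c\rho^{n/16}$, and \eqref{eq:sphmult} gives
\[
 \|N^i\Lambda(\rho\,\cdot)\|_{L^p(\sph)}\le cn^i\rho^{n/16}\|P\|_{L^p(\sph)} .
\]
Also $|N^a\vi^{2j}|\le c(1-\rho)^{e}$ with $e=\max\{j-a,0\}$, and the $L^p(0,1)$ norm of $(1-\rho)^e\rho^{n/16}$ is at most $cn^{-e-1/p}$. Since $a+e\ge j$, the Leibniz rule yields $\|N^i(\vi^{2j}\Lambda)\|\le cn^{i-j-1/p}\|P\|_{L^p(\sph)}$. Now apply \eqref{eq:radial}.
\end{proof}

\begin{lem}
Let $n\ge16$, $P\in\Pi_{2n}$, $k\ge2$ and $1\le\kappa\le n$. Then
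\begin{align}
 \|P\|_{n,k}&\le c\big(\|\Delta P\|_{n,k-2}+n^k\|P\|\big),\label{eq:lap1}\\
 \|\nabla P\|&\le c\big(\kappa\|P\|+\kappa^{-1}\|\Delta P\|+\kappa^{-1}n^{2-1/p}\|P\|_{L^p(\sph)}\big).\label{eq:lap2}
\end{align}
\end{lem}

\begin{proof}
We have $N^2=|x|^2\Delta-(d-2)N-\sum_{i<j}D_{i,j}^2$. By \eqref{eq:radial} and Lemma \ref{lem:bern}, this gives $\|P\|_{n,2}\le c(\|\Delta P\|+n\|P\|_{n,1})$. Applying it to the derivatives of $P$ of order at most $k-2$, we obtain
\[
 \|P\|_{n,k}\le c\big(\|\Delta P\|_{n,k-2}+n\|P\|_{n,k-1}\big).
\]
By \eqref{eq:interp} with $t=\ve/n$, we have $n\|P\|_{n,k-1}\le c\ve\|P\|_{n,k}+c_\ve n^k\|P\|$. A small $\ve$ gives \eqref{eq:lap1}.

For \eqref{eq:lap2}, first let $u$ be a polynomial that vanishes on $\sph$. Extend it to $1<|x|<2$ by $\tilde u(x)=-|x|^{2-d}u(x/|x|^2)$. The extension is $C^1$ across the sphere, and $\Delta\tilde u(x)=-|x|^{-d-2}(\Delta u)(x/|x|^2)$ outside it. So the norms of $\tilde u$ and $\Delta\tilde u$ in $L^p(2\ball)$ are at most $c\|u\|$ and $c\|\Delta u\|$, respectively.

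Let $\Gamma$ be the fundamental solution of $\Delta$, multiplied by a function in $C_c^\infty(\ball)$ that equals $1$ near the origin. Then $\Delta\Gamma=\delta_0-\psi$ with $\psi\in C_c^\infty(\ball)$. Put $\Gamma_\kappa(x)=\kappa^{d-2}\Gamma(\kappa x)$ and $\psi_\kappa(x)=\kappa^d\psi(\kappa x)$. On $\ball$ we have $u=\Gamma_\kappa*\Delta\tilde u+\psi_\kappa*\tilde u$. The $L^1$ norms of $\nabla\Gamma_\kappa$ and $\nabla\psi_\kappa$ are at most $c\kappa^{-1}$ and $c\kappa$. Hence
\[
 \|\nabla u\|\le c\big(\kappa\|u\|+\kappa^{-1}\|\Delta u\|\big).
\]
Apply this to $u=P-\Lambda$, where $\Lambda$ is given by Lemma \ref{lem:lift} with $j=0$, $k=2$ and $l=2n$. Since $\kappa\le n$, the terms involving $\Lambda$ add up to at most $c\kappa^{-1}\|\Lambda\|_{n,2}$. This proves \eqref{eq:lap2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBL} T. Bagby, L. Bos and N. Levenberg, Multivariate simultaneous approximation, \emph{Constr. Approx.} 18 (2002), 569--577.

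\bibitem{CM} M. Costabel and A. McIntosh, On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains, \emph{Math. Z.} 265 (2010), 297--320.

\bibitem{CF} J. Czipszer and G. Freud, Sur l'approximation d'une fonction p\'eriodique et de ses d\'eriv\'ees successives par un polynome trigonom\'etrique et par ses d\'eriv\'ees successives, \emph{Acta Math.} 99 (1958), 33--51.

\bibitem{DP} F. Dai and A. Prymak, $L^p$-Bernstein inequalities on $C^2$-domains and applications to discretization, \emph{Trans. Amer. Math. Soc.} 375 (2022), 1933--1976; arXiv:2010.06728.

\bibitem{DX10} F. Dai and Y. Xu, Moduli of smoothness and approximation on the unit sphere and the unit ball, \emph{Adv. Math.} 224 (2010), 1233--1310.

\bibitem{DaiX} F. Dai and Y. Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, New York, 2013.

\bibitem{F17} L. E. Figueroa, Orthogonal polynomial projection error measured in Sobolev norms in the unit ball, \emph{J. Approx. Theory} 220 (2017), 31--43.

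\bibitem{F23} L. E. Figueroa, Weighted Sobolev orthogonal polynomials and approximation in the ball, arXiv:2308.05469.

\bibitem{K} T. Kilgore, An elementary simultaneous approximation theorem, \emph{Proc. Amer. Math. Soc.} 118 (1993), 529--536.

\bibitem{LX} H. Li and Y. Xu, Spectral approximation on the unit ball, \emph{SIAM J. Numer. Anal.} 52 (2014), 2647--2675. Statement numbers refer to arXiv:1310.2283.

\bibitem{Ma} Y. Maday, Rel\`evement de traces polynomiales et interpolations hilbertiennes entre espaces de polyn\^omes, \emph{C. R. Acad. Sci. Paris S\'er. I} 309 (1989), 463--468.

\bibitem{MT} G. Mastroianni and V. Totik, Weighted polynomial inequalities with doubling and $A_\infty$ weights, \emph{Constr. Approx.} 16 (2000), 37--71.

\bibitem{PeX} P. Petrushev and Y. Xu, Localized polynomial frames on the ball, \emph{Constr. Approx.} 27 (2008), 121--148.

\bibitem{PX} M. Pi\~nar and Y. Xu, Best polynomial approximation on the unit ball, \emph{IMA J. Numer. Anal.} 38 (2018), 1209--1228.

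\bibitem{Pi} G. Pisier, Interpolation between $H^p$ spaces and noncommutative generalizations I, \emph{Pacific J. Math.} 155 (1992), 341--368.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem{X14} Y. Xu, Best polynomial approximation on the unit sphere and the unit ball, arXiv:1402.5671.

\bibitem{X17} Y. Xu, Approximation and orthogonality in Sobolev spaces on a triangle, \emph{Constr. Approx.} 46 (2017), 349--434.

\bibitem{X18} Y. Xu, Approximation by polynomials in Sobolev spaces with Jacobi weight, \emph{J. Fourier Anal. Appl.} 24 (2018), 1438--1459.

\end{thebibliography}

\end{document}
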